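\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uEnd}{\underline{\End}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Tilt}{\mathsf{Tilt}}
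\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}

\begin{document}

\title{The module categories over the higher Verlinde categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exact module categories over the higher Verlinde categories $\Ver_{p^n}$, for every prime $p$ and every $n$. There is one indecomposable exact module category when $p=2$, and there are two when $p$ is odd. Equivalently, every simple algebra in $\Ver_{p^n}$ is a matrix algebra over the unit or over the Clifford algebra on one odd generator. It follows that $\Ver_{p^n}$ is alone in its Morita equivalence class, and we compute its Brauer--Picard group. As an application, the description of module categories by subgroups and projective representations extends to finite symmetric tensor categories in positive characteristic.

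Our method adapts the study of module categories through the fusion graph of a generating object to a setting which is not semisimple. The graph becomes directed, and its edges are labelled by objects of the next smaller Verlinde category.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field $k$ of characteristic $p>0$, the higher Verlinde categories $\Ver_p\subset\Ver_{p^2}\subset\cdots$ take over the role which super vector spaces play in characteristic zero. Our aim is to find all of their exact module categories. When $p$ is odd we have $\Ver_{p^n}=\Ver_{p^n}^+\boxtimes\sVec$, and we write $\Cl\in\sVec$ for the algebra generated by one odd element of square $1$.

\begin{thm}\label{thm:main}
Let $n\geq 1$. Up to equivalence, the only indecomposable exact module category over $\Ver_{2^n}$ is the regular one. For odd $p$, there are exactly two indecomposable exact module categories over $\Ver_{p^n}$: the regular one, and the category of $\Cl$-modules.
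\end{thm}

In the language of algebras, this is the analogue of Wedderburn's theorem for vector spaces and of Wall's theorem \cite{Wall} for super vector spaces.

\begin{thm}\label{thm:wedderburn}
The simple algebras in $\Ver_{p^n}$ are, up to isomorphism, the algebras $W\otimes W^*$ and, when $p$ is odd, $W\otimes W^*\otimes\Cl$, where $W$ is a nonzero object.
\end{thm}

\begin{cor}\label{cor:morita}
Every finite tensor category Morita equivalent to $\Ver_{p^n}$ is tensor equivalent to $\Ver_{p^n}$. The Brauer--Picard group of $\Ver_{p^n}$ is trivial for $p=2$ and has order two for odd $p$.
\end{cor}

Ostrik showed that module categories over the representations of a finite group in characteristic zero come from projective representations of subgroups \cite{Ostrik}. Etingof and Ostrik treated finite supergroups \cite{EOfinite}, which by Deligne's theorem \cite{Del02} accounts for all finite symmetric tensor categories in characteristic zero. In positive characteristic, Gelaki treated group schemes \cite{Gelaki}, and the semisimple category $\Ver_p$ is covered by the classification of module categories by Dynkin diagrams \cite{EK,EOgraphs}. The categories $\Ver_{p^n}$ with $n\geq2$ were discovered later \cite{BE,BEO,Cou}. They are not semisimple and do not come from groups or supergroups. They are also the only further targets one needs: by the recent preprint \cite{OAI}, every finite symmetric tensor category over $k$ has a symmetric tensor functor to some $\Ver_{p^n}$. The closest earlier result to Theorem \ref{thm:wedderburn} is its commutative case, which amounts to the incompressibility of $\Ver_{p^n}$ \cite{BEO,CEO}. To our knowledge the general case was open.

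We take our strategy from the work of Grossman, Morrison, Penneys, Peters and Snyder on Extended Haagerup \cite{GMPPS}, which builds on \cite{EOgraphs,GS}. A module category $\cM$ is a tensor functor to $\End(\cM)$, and so it represents the skein theory of a generating object on the fusion graph of that object. They first list the combinatorially possible graphs, and then decide which of them carry such a representation. Their embedding theorem requires semisimplicity, so we use the strategy and not the theorem.

Two things change without semisimplicity. First, the fusion graph records composition factors, so it is directed, and having spectral radius below $2$ no longer makes it a Dynkin diagram. We instead use induction on $n$ to collapse it to a graph with $p$ vertices, with edges labelled by objects of $\Ver_{p^{n-1}}$, and then count closed walks. For the regular module with $p=5$ the collapsed graph is
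\[
\begin{tikzpicture}[baseline=0mm,scale=1.05]
\foreach \i in {0,...,4} \node (y\i) at (2*\i,0) {$y_{\i}$};
\foreach \i/\j in {0/1,1/2,2/3,3/4} \draw[->] (y\i) to[bend left=15] (y\j);
\foreach \i/\j in {1/0,2/1,3/2} \draw[->] (y\i) to[bend left=15] (y\j);
\draw[->] (y4) to[bend left=15] node[below] {\scriptsize $2$} (y3);
\draw[->] (y4) to[bend right=28] node[above] {\scriptsize $X_{n-1}$} (y0);
\end{tikzpicture}
\]
where $X_{n-1}$ generates the smaller category. Second, the cups and caps of the generator see only the socle and the top of an object. This turns out to be exactly enough information to eliminate the other graphs which survive the count.

Theorem \ref{thm:wedderburn} is the missing ingredient in the following general description. For a commutative algebra $Z$ in $\cC$, let $\cC_Z$ denote its category of modules.

\begin{thm}\label{thm:symmetric}
Let $\cC$ be a finite symmetric tensor category over $k$, with a symmetric tensor functor $F:\cC\to\Ver_{p^n}$.
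\begin{enumerate}
\item Equivalence classes of indecomposable exact $\cC$-module categories are in bijection with isomorphism classes of pairs $(Z,[A])$, where $Z$ is a simple commutative algebra in $\cC$ and $[A]$ is the Morita class of an Azumaya algebra in $\cC_Z$. The pair $(Z,[A])$ corresponds to the category of $A$-modules.
\item For each such $Z$, the functor $F$ factors through a symmetric tensor functor $F_Z:\cC_Z\to\Ver_{p^n}$. An algebra $A$ in $\cC_Z$ is Azumaya if and only if $F_Z(A)$ is one of the algebras in Theorem \ref{thm:wedderburn}.
\end{enumerate}
\end{thm}

In Tannakian terms $Z$ is a subgroup and $A$ is a projective representation of it (see Remark \ref{rem:groups}). By \cite{OAI} a functor $F$ always exists. None of our proofs depends on that result.

Section \ref{sec:facts} collects what we need to know about $\Ver_{p^n}$. Section \ref{sec:modules} recalls exact module categories and defines the collapsed fusion graph. In Section \ref{sec:combinatorics} we find the possible shapes of this graph. In Section \ref{sec:realization} we show that only the regular module realizes any of them, and deduce Theorems \ref{thm:main} and \ref{thm:wedderburn} and Corollary \ref{cor:morita}. Section \ref{sec:symmetric} proves Theorem \ref{thm:symmetric}.

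We follow the conventions of \cite{EGNO}. All module categories are finite and nonzero, with action exact in each variable, and tensor functors are $k$-linear, exact and faithful. We write $\Irr$ for the set of isomorphism classes of simple objects and $\Gr$ for the Grothendieck group.

\section{Facts about the higher Verlinde categories}\label{sec:facts}

Let $\Tilt$ be the category of tilting modules for $SL_2$ over $k$, with indecomposable objects $T_0,T_1,\dots$. As a monoidal category it is the additive and idempotent completion of the Temperley--Lieb category with loop value $-2$, whose strand is $T_1$. We have $T_1\otimes T_j\cong T_{j-1}\oplus T_{j+1}$ for $1\leq j\leq p-2$.

\begin{fact}[{\cite[\S4]{BEO}; see also \cite{BE,Cou}}]\label{fact:ver}
The categories $\Ver_{p^n}$ are finite symmetric tensor categories with the following properties.
\begin{enumerate}
\item The quotient of $\Tilt$ by the tensor ideal generated by $T_{p^n-1}$ is a full monoidal subcategory of $\Ver_{p^n}$, and it contains all the projective objects. We keep the name $T_j$ for the image of $T_j$. The object $T_{p^{n-1}-1}$ is simple and projective.
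\item The category $\Ver_p$ is semisimple, with simple objects $T_0,\dots,T_{p-2}$, and $T_j\otimes T_{p-2}\cong T_{p-2-j}$.
\item For $n\geq2$, $\Ver_{p^{n-1}}$ is a tensor subcategory of $\Ver_{p^n}$. The objects $L\otimes T_j$ with $L\in\Irr(\Ver_{p^{n-1}})$ and $0\leq j\leq p-1$ list the simple objects of $\Ver_{p^n}$ without repetition.
\item For odd $p$ we have $\Ver_{p^n}=\Ver_{p^n}^+\boxtimes\sVec$, compatibly with these inclusions. The odd line is $J=T_{p-2}\in\Ver_p$, and $T_j\otimes J^{\otimes j}$ lies in $\Ver_{p^n}^+$.
\item The object $T_1\in\Ver_{p^n}$ has Frobenius--Perron dimension $2\cos(\pi/p^n)$. The map $\FPdim$ is a ring isomorphism onto $\bbZ[2\cos(\pi/p^n)]$, from $\Gr(\Ver_{p^n}^+)$ for odd $p$ and from $\Gr(\Ver_{2^n})$ for $p=2$.
\end{enumerate}
\end{fact}

In (5), note that $\bbZ[2\cos(\pi/p^n)]=\bbZ[2\cos(2\pi/p^n)]$ when $p$ is odd.

\begin{nota}
For odd $p$ put $\cC_n=\Ver_{p^n}^+$ and $E_j=T_j\otimes J^{\otimes j}$. For $p=2$ put $\cC_n=\Ver_{2^n}$ and $E_j=T_j$. Our generator is the self-dual object $X_n=E_1\in\cC_n$, and we set $x_n=2\cos(\pi/p^n)$. We use $\FPdim$ to identify $\Gr(\cC_n)$ with the ring of real numbers $R_n=\bbZ[x_n]$. A \emph{basis element} of $R_n$ is the class of a simple object, and $R_n^+$ is the set of nonnegative integer combinations of basis elements.
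\end{nota}

With this notation,
\begin{equation}\label{eq:recursion}
X_n\otimes E_j\cong E_{j-1}\oplus E_{j+1}\qquad(0\leq j\leq p-2),
\end{equation}
where $E_{-1}=0$. For $n\geq2$ the simple objects of $\cC_n$ are listed without repetition by
\begin{equation}\label{eq:steinberg}
L\otimes E_j,\qquad L\in\Irr(\cC_{n-1}),\quad 0\leq j\leq p-1.
\end{equation}
For $p\leq3$ we have $\cC_1=\Vect$. For $p\geq5$ the simple objects of $\cC_1$ are $E_0,\dots,E_{(p-3)/2}$.

\begin{lem}\label{lem:numbers}
Every basis element of $R_n$ other than $1$ is at least $\sqrt2$. If $p$ is odd, then $x_n$ is a unit of $R_n$.
\end{lem}

\begin{proof}
Let $\theta=\pi/p^n$. By \eqref{eq:recursion}, $E_j$ has dimension $\sin((j+1)\theta)/\sin\theta$. For each $j\geq1$ occurring in the lists above we have $2\theta\leq(j+1)\theta\leq\pi/2$, so this dimension is at least $2\cos\theta\geq\sqrt2$. The first claim follows from \eqref{eq:steinberg} by induction.

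For odd $p$, the number $1=\sin((p^n-1)\theta)/\sin\theta$ is the value at $x_n$ of a Chebyshev polynomial of odd degree $p^n-2$. This polynomial has integer coefficients and no constant term, so $x_n$ divides $1$.
\end{proof}

\section{Module categories and fusion graphs}\label{sec:modules}

\subsection{Exact module categories, algebras, and Morita equivalences}

Let $\cC$ be a finite tensor category. A $\cC$-module category $\cM$ is \emph{exact} if $P\otimes m$ is projective for all projective $P\in\cC$ and all $m\in\cM$. For an algebra $A\in\cC$ we write $\cC_A$ for the category of right $A$-modules and ${}_A\cC_A$ for the category of bimodules. A nonzero algebra is \emph{simple} if it has no two-sided ideals in $\cC$ other than $0$ and itself.

\begin{fact}[{\cite{EOfinite}, \cite[\S6.3 and Ch.~7]{EGNO}, \cite{DN}}]\label{fact:modules}
\leavevmode
\begin{enumerate}
\item Every module category is equivalent to $\cC_B$ for some algebra $B$.
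\item Every exact module category is a direct sum of indecomposable ones. If $\cM$ is indecomposable and exact, and $y,z\in\Irr(\cM)$, then $z$ is a composition factor of $L\otimes y$ for some $L\in\Irr(\cC)$.
\item If $\cM$ is indecomposable and exact, $m\neq0$, and $A=\uEnd(m)$, then $\uHom(m,-)$ is a module equivalence $\cM\to\cC_A$ taking $m$ to $A$. Moreover $\uEnd(W\otimes m)\cong W\otimes A\otimes W^*$.
\item If $\cC_A$ is indecomposable and exact, then ${}_A\cC_A$ is a finite tensor category with the same Frobenius--Perron dimension as $\cC$. A Morita equivalence between $\cC$ and $\cD$ is given by such a module category together with a tensor equivalence $\cD\simeq{}_A\cC_A$.
\item A fully faithful tensor functor between finite tensor categories of equal Frobenius--Perron dimension is an equivalence.
\end{enumerate}
\end{fact}

We also need the theorem of Coulembier, Stroi\'nski and Tubbenhauer which resolved a conjecture of Etingof and Ostrik.

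\begin{fact}[\cite{CST}]\label{fact:CST}
For a nonzero algebra $A$ in a finite tensor category $\cC$, the following are equivalent: $\cC_A$ is exact; $A$ has no nonzero nilpotent ideal; $A$ is a product of simple algebras. In particular, $\cC_A$ is indecomposable and exact if and only if $A$ is simple.
\end{fact}

\subsection{The collapsed fusion graph}

An exact module category over $\cC_n$ need not be exact over $\cC_{n-1}$. The next lemma lets us use induction all the same. Passing to the quotient by a radical in this way is familiar from \cite{MM,CST}.

\begin{lem}\label{lem:free}
Let $\cD$ be a finite tensor category whose only indecomposable exact module category is the regular one. For every $\cD$-module category $\cM$, exact or not, there is a subset $Y\subset\Irr(\cM)$ such that $(L,y)\mapsto L\otimes y$ is a bijection $\Irr(\cD)\times Y\to\Irr(\cM)$.
\end{lem}

\begin{proof}
Write $\cM=\cD_B$. Since $B$ has finite length, it has a largest nilpotent ideal $I$, and $B/I$ has no nonzero nilpotent ideal. If $N$ is a simple $B$-module, then $NI$ is a proper submodule, and so it is zero. Thus $\cD_{B/I}$ is a module subcategory of $\cM$ with the same simple objects. It is exact by Fact \ref{fact:CST}, so it is a direct sum of copies of $\cD$. Let $Y$ consist of the unit objects of these copies.
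\end{proof}

\begin{defn}\label{defn:graph}
Let $n\geq2$, and assume that the only indecomposable exact module category over $\cC_{n-1}$ is the regular one. Let $\cM$ be an indecomposable exact $\cC_n$-module category, and choose $Y$ as in Lemma \ref{lem:free} for $\cD=\cC_{n-1}$. Then $\Gr(\cM)$ is a free $R_{n-1}$-module with basis $Y$, and
\[
[X_n\otimes y]=\sum_{z\in Y}\gamma(y,z)[z],\qquad\gamma(y,z)\in R_{n-1}^+.
\]
The \emph{collapsed fusion graph} $\Gamma$ of $\cM$ has vertex set $Y$, and an edge $y\to z$ with label $\gamma(y,z)$ whenever this label is nonzero. We also write $\Gamma$ for the matrix of labels. The \emph{weight} of a walk is the product of its labels.
\end{defn}

The cup and cap of $X_n$ make $X_n\otimes-$ a self-adjoint endofunctor of $\cM$:
\begin{equation}\label{eq:adjoint}
\Hom(X_n\otimes u,v)\cong\Hom(u,X_n\otimes v)\qquad(u,v\in\cM).
\end{equation}
In a semisimple category this says that the fusion graph is undirected. Here it only constrains the composition factors which occur as subobjects or quotients.

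\section{Combinatorics of potential module categories}\label{sec:combinatorics}

\subsection{Counting closed walks}

We begin with a combination of Galois symmetry and the Perron--Frobenius theorem, of a kind which is standard for nonnegative integer representations of fusion rings (see \cite{Gannon}).

\begin{lem}\label{lem:rank}
Let $n\geq1$ and let $\cM$ be an indecomposable exact $\cC_n$-module category. Then $\Gr(\cM)\otimes\bbQ$ has dimension one over the field $\bbQ(x_n)$.
\end{lem}

\begin{proof}
Let $s$ be this dimension, and let $r\in R_n$ be the sum of all the basis elements. The characteristic polynomial of $r$ on $\Gr(\cM)\otimes\bbQ$, taken over $\bbQ$, is an $s$-th power. By Fact \ref{fact:modules}(2), the matrix of $r$ in the basis $\Irr(\cM)$ has strictly positive entries. Its largest eigenvalue is therefore a simple root of this polynomial, and $s=1$.
\end{proof}

For the rest of this section we are in the setting of Definition \ref{defn:graph}.

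\begin{lem}\label{lem:traces}
The graph $\Gamma$ has $p$ vertices. If $p=2$, its characteristic polynomial is $t^2-2-x_{n-1}$. If $p$ is odd, then
\[
\Tr(\Gamma^\ell)=
\begin{cases}
0&\text{if $0<\ell<p$ and $\ell$ is odd,}\\
p\binom{\ell}{\ell/2}&\text{if $0<\ell<p$ and $\ell$ is even,}\\
p\,x_{n-1}&\text{if $\ell=p$.}
\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{eq:steinberg}, $\bbQ(x_n)$ has degree $p$ over $\bbQ(x_{n-1})$. So Lemma \ref{lem:rank} gives $|Y|=p$, and shows that the characteristic polynomial of $\Gamma$ is the minimal polynomial of $x_n$ over $\bbQ(x_{n-1})$. This is $C_p(t)-x_{n-1}$, where $C_p$ is the monic integer polynomial with $C_p(2\cos\phi)=2\cos p\phi$.

Put $\zeta=e^{\pi i/p^n}$. The roots are the numbers $\omega\zeta+(\omega\zeta)^{-1}$ with $\omega^p=1$, so
\[
\Tr(\Gamma^\ell)=\sum_{i=0}^\ell\binom{\ell}{i}\zeta^{\ell-2i}\sum_{\omega^p=1}\omega^{\ell-2i}.
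\]
The inner sum vanishes unless $p$ divides $\ell-2i$. For $\ell<p$ this forces $\ell=2i$, and for odd $\ell=p$ it forces $i=0$ or $i=p$.
\end{proof}

The trace of $\Gamma^\ell$ is the total weight of the based closed walks of length $\ell$. All weights are nonzero elements of $R_{n-1}^+$, so no basis element can cancel in this sum.

\subsection{The possible graphs}

\begin{defn}
A \emph{good ordering} of $\Gamma$ is an ordering $y_0,\dots,y_{p-1}$ of its vertices such that
\[
\gamma(y_i,y_{i+1})=1\quad(0\leq i\leq p-2),\qquad
\gamma(y_i,y_j)=0\quad(j=i\text{ or }j\geq i+2).
\]
No condition is placed on the edges $y_i\to y_j$ with $j<i$.
\end{defn}

\begin{prop}\label{prop:odd}
If $p$ is odd, then $\Gamma$ has a good ordering.
\end{prop}

\begin{proof}
By Lemma \ref{lem:traces}, there are no closed walks of odd length less than $p$. In particular there are no loops. A closed walk of length $p$ which repeated a vertex would split into two shorter closed walks, one of them odd. So every closed walk of length $p$ runs once around a directed Hamiltonian cycle. Each such cycle has $p$ base points, and hence the weights of the directed Hamiltonian cycles add up to $x_{n-1}$.

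Now $x_{n-1}$ is a basis element. So there is exactly one directed Hamiltonian cycle, and each of its labels is a basis element. Since $x_{n-1}<2$, Lemma \ref{lem:numbers} shows that at most one of these labels differs from $1$. We may therefore write the cycle as
\[
y_0\xrightarrow{\ 1\ }y_1\xrightarrow{\ 1\ }\cdots\xrightarrow{\ 1\ }y_{p-1}\xrightarrow{\ x_{n-1}\ }y_0 .
\]
It remains to exclude edges $y_i\to y_j$ with $j\geq i+2$.

Suppose first that $p^n\neq9$, so that $x_{n-1}>1$. Using such an edge as a shortcut in the cycle gives a closed walk of length less than $p$ and weight $x_{n-1}\gamma(y_i,y_j)$. By Lemma \ref{lem:traces}, no basis element other than $1$ occurs in this weight. So if $b$ is a basis element occurring in $\gamma(y_i,y_j)$, then $x_{n-1}b$ is a positive integer $c$. Since $x_{n-1}$ is a unit, $b$ is divisible by $c$ in $R_{n-1}$. But $b$ belongs to a $\bbZ$-basis, so $c=1$. This is impossible, because $x_{n-1}>1$ and $b\geq1$.

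Finally suppose that $p^n=9$. All three labels on the cycle are then $1$, so we may start the ordering at any vertex. The three reversed edges are not all present, because the Hamiltonian cycle is unique. Choose the starting vertex so that $y_0\to y_2$ is absent.
\end{proof}

\begin{prop}\label{prop:two}
If $p=2$, then either $\Gamma$ has a good ordering, or $n=3$ and, after ordering the vertices,
\begin{equation}\label{eq:exception}
\Gamma=\begin{pmatrix}0&x_2\\1+x_2&0\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
The trace of $\Gamma$ is zero, so both diagonal entries vanish. The other entries $a=\gamma(y_0,y_1)$ and $b=\gamma(y_1,y_0)$ satisfy $ab=2+x_{n-1}<4$. Order the vertices so that $a<2$. If $a=1$ the ordering is good, so assume $a\neq1$.

By \eqref{eq:steinberg}, the basis elements of $R_{n-1}$ are the products $x_S=\prod_{i\in S}x_i$ for $S\subset\{2,\dots,n-1\}$. Since $a<2$, we must have $a=x_j$ for some $2\leq j\leq n-1$. In particular $n\geq3$, and $x_{n-1}$ is a basis element different from $1$. We have
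\[
x_jx_S=x_{S\cup\{j\}}\quad(j\notin S),\qquad
x_jx_S=(2+x_{j-1})\,x_{S\setminus\{j\}}\quad(j\in S).
\]
As $1$ occurs in $ab$, some $x_S$ with $j\in S$ occurs in $b$. Then $x_{S\setminus\{j\}}$ occurs at least twice in $2+x_{n-1}$, so $S=\{j\}$. Writing $b=x_j+b'$ with $b'\in R_{n-1}^+$, we get
\[
x_{j-1}+x_jb'=x_{n-1}.
\]
Since $x_{j-1}<x_{n-1}$, we have $b'\neq0$. The right side is a basis element, so $x_{j-1}=0$, which means $j=2$. Then $b'=x_{n-1}/\sqrt2<\sqrt2$. By Lemma \ref{lem:numbers} we conclude that $b'=1$, and so $n=3$.
\end{proof}

\begin{warn}
The Grothendieck ring alone cannot finish the argument. For $p^n=9$ the regular module has
\[
\Gamma=\begin{pmatrix}0&1&0\\1&0&1\\1&2&0\end{pmatrix}.
\]
The transposed matrix defines a representation of $R_2$ in which every basis element again acts by a nonnegative integer matrix. Its graph has a good ordering, but is not isomorphic to $\Gamma$.
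\end{warn}

\section{Realizing the fusion graphs}\label{sec:realization}

\subsection{Socles and tops}

We now impose the adjunction \eqref{eq:adjoint}. The next two lemmas are in the setting of Definition \ref{defn:graph}.

\begin{lem}\label{lem:exception}
No module category has the graph \eqref{eq:exception}.
\end{lem}

\begin{proof}
The object $X_3\otimes y_1$ would have length two, with composition factors $y_0$ and $X_2\otimes y_0$. So $y_0$ would be a subobject or a quotient of it. By \eqref{eq:adjoint}, $y_1$ would be a quotient or a subobject of $X_3\otimes y_0$. But $X_3\otimes y_0\cong X_2\otimes y_1$ is simple and is not isomorphic to $y_1$.
\end{proof}

\begin{lem}\label{lem:chain}
If $y_0,\dots,y_{p-1}$ is a good ordering, then $E_j\otimes y_0\cong y_j$ for $0\leq j\leq p-1$.
\end{lem}

\begin{proof}
The case $j=0$ is trivial. The case $j=1$ holds because the only edge leaving $y_0$ goes to $y_1$ and has label $1$. Suppose that the claim holds for all $j\leq t$, where $1\leq t\leq p-2$, and put $N=E_{t+1}\otimes y_0$. By \eqref{eq:recursion},
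\[
X_n\otimes y_j\cong y_{j-1}\oplus y_{j+1}\quad(j<t),\qquad
X_n\otimes y_t\cong y_{t-1}\oplus N,
\]
where $y_{-1}=0$. Since the ordering is good, $y_{t+1}$ occurs exactly once in $N$. Every other composition factor of $N$ has the form $L\otimes y_j$, with $L\in\Irr(\cC_{n-1})$ and $j<t$.

For such $L$ and $j$, the adjunction \eqref{eq:adjoint} and the isomorphism $X_n\otimes L\cong L\otimes X_n$ give
\[
\Hom(L\otimes y_j,\,X_n\otimes y_t)\cong\Hom\big((L\otimes y_{j-1})\oplus(L\otimes y_{j+1}),\,y_t\big).
\]
By the defining property of $Y$, the right side has dimension one when $L=\one$ and $j=t-1$, and is zero otherwise. The summand $y_{t-1}$ already accounts for this, so $\Hom(L\otimes y_j,N)=0$. The same computation with the arguments of $\Hom$ exchanged gives $\Hom(N,L\otimes y_j)=0$.

Thus every simple subobject and every simple quotient of $N$ is isomorphic to $y_{t+1}$. Choose a simple subobject $N'$. If $N/N'$ were nonzero, a simple quotient of it would be a second composition factor $y_{t+1}$. Hence $N=N'\cong y_{t+1}$.
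\end{proof}

\subsection{Recognizing the regular module}

In general, knowing how simple objects act on simple objects does not determine a module category. For a finite $p$-group $G$, the module categories $\Vect$ and $\Rep(G)$ over $\Rep(G)$ cannot be told apart this way. A simple projective object removes the difficulty.

\begin{lem}\label{lem:recognize}
Let $\cM$ be an indecomposable exact $\cC_n$-module category. Suppose there is an object $m$ such that $L\mapsto L\otimes m$ is a bijection $\Irr(\cC_n)\to\Irr(\cM)$. Then $\cM$ is equivalent to the regular module category.
\end{lem}

\begin{proof}
Let $A=\uEnd(m)$, and identify $\cM$ with the category of right $A$-modules, so that $m=A$. We must show that $A\cong\one$. For simple $L$ we have $\Hom(L,A)\cong\Hom_\cM(L\otimes m,m)$. So the socle of the object $A$ is a single copy of $\one$.

Let $S=T_{p^{n-1}-1}$. By Fact \ref{fact:ver}(1) and (4), this is a simple projective object of $\cC_n$. Writing $[V:L]$ for composition multiplicities, we have
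\[
[A:\one]\leq[S\otimes A:S]=\dim\Hom(S,S\otimes A)=\dim\End_\cM(S\otimes m)=1 .
\]

Left multiplication on $A$ makes $A^*$ a right $A$-module. Its composition factors as a module have the form $L\otimes A$ with $L$ simple, and $\FPdim(A^*)=\FPdim(A)$. By Lemma \ref{lem:numbers}, there is just one factor, and it has $L=\one$. Thus $A^*\cong A$, and so $\one$ is also a quotient of the object $A$.

If a surjection $A\to\one$ had nonzero kernel, the kernel would contain the socle. This would give $[A:\one]\geq2$. Hence $A\cong\one$.
\end{proof}

\begin{thm}\label{thm:Cn}
For every $p$ and every $n\geq1$, the only indecomposable exact module category over $\cC_n$ is the regular one.
\end{thm}

\begin{proof}
We use induction on $n$. The case $n=1$ is well known, and we recall the argument. There is nothing to prove for $p\leq3$. For $p\geq5$, an indecomposable exact module category over the fusion category $\cC_1$ is semisimple. The fusion graph of $X_1$ is then connected and undirected, with loops allowed. It has norm $2\cos(\pi/p)$, and it has $(p-1)/2$ vertices by Lemma \ref{lem:rank}.

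A connected graph of norm less than $2$ is either a Dynkin diagram of type $A$, $D$ or $E$, or a path on $r$ vertices with a loop at one end \cite{EK}. Its norm is $2\cos(\pi/h)$, where $h$ is the Coxeter number in the first case and $h=2r+1$ in the second. Types $D$ and $E$ have even Coxeter number, and $A_{p-1}$ has too many vertices. So our graph is a path with a loop. Let $m$ be the end without the loop. By \eqref{eq:recursion}, the objects $E_j\otimes m$ for $0\leq j\leq(p-3)/2$ are the successive vertices, and Lemma \ref{lem:recognize} applies.

Now let $n\geq2$. By induction the collapsed fusion graph is defined. It has a good ordering, by Propositions \ref{prop:odd} and \ref{prop:two} and Lemma \ref{lem:exception}. By Lemma \ref{lem:chain}, $(L\otimes E_j)\otimes y_0\cong L\otimes y_j$ for $L\in\Irr(\cC_{n-1})$ and $0\leq j\leq p-1$. Comparing \eqref{eq:steinberg} with the defining property of $Y$, we see that Lemma \ref{lem:recognize} applies with $m=y_0$.
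\end{proof}

\subsection{Module categories, simple algebras, and the Brauer--Picard group}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p=2$ this is Theorem \ref{thm:Cn}. Let $p$ be odd, and let $\cM$ be an indecomposable exact module category over $\Ver_{p^n}=\cC_n\boxtimes\sVec$. Projective objects of $\cC_n$ are projective in $\Ver_{p^n}$, so $\cM$ is exact over $\cC_n$. By Theorem \ref{thm:Cn} it is a direct sum of copies of $\cC_n$.

Since $\cC_n$ has no nontrivial invertible objects, the unit objects of these copies are exactly the objects $m$ with $\uEnd_{\cC_n}(m)\cong\one$. They are therefore permuted by the $\cC_n$-module autoequivalence $J\otimes-$. Fix one of them. Its internal endomorphism algebra in $\Ver_{p^n}$ is
\[
A=\uEnd_{\cC_n}(m)\oplus\big(J\otimes\uHom_{\cC_n}(J\otimes m,m)\big).
\]
This is $\one$ if $J\otimes m\not\cong m$, and $\one\oplus J$ otherwise. In the second case $J$ is not a nilpotent ideal, by Fact \ref{fact:CST}. So the product $J\otimes J\to\one$ is nonzero, and rescaling $J$ gives $A\cong\Cl$.

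Conversely, $\one$ and $\Cl$ are simple algebras, so both give indecomposable exact module categories. The category of $\Cl$-modules is $\cC_n\boxtimes\Vect$, which has half as many simple objects as $\Ver_{p^n}$. So the two are inequivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedderburn}]
By Facts \ref{fact:modules}(3) and \ref{fact:CST}, the simple algebras are exactly the internal endomorphism algebras of nonzero objects in indecomposable exact module categories. An object $W$ of the regular module gives $W\otimes W^*$. Every $\Cl$-module has the form $W\otimes\Cl$, and it gives $W\otimes\Cl\otimes W^*\cong W\otimes W^*\otimes\Cl$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:morita}]
For odd $p$, the tensor category $\sVec$ is that of $\bbZ/2$-graded vector spaces, and $\Cl$ is the group algebra. So the category of $\Cl$-bimodules in $\Ver_{p^n}$ is $\cC_n\boxtimes\Rep(\bbZ/2)$, which is tensor equivalent to $\Ver_{p^n}$. The first claim now follows from Theorem \ref{thm:main} and Fact \ref{fact:modules}(4).

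For the second claim, it suffices to show that every tensor autoequivalence $\Phi$ of $\Ver_{p^n}$ is monoidally isomorphic to the identity. Indeed, each module category in Theorem \ref{thm:main} then underlies exactly one Morita autoequivalence. We may assume $p^n>2$, so that $T_1$ is simple.

Since $\Phi$ preserves Frobenius--Perron dimensions, Fact \ref{fact:ver}(5) shows that $\Phi(T_1)$ is $T_1$ or, for odd $p$, $T_1\otimes J$. The latter lies in the proper subcategory $\cC_n$, whereas $T_1$ generates $\Ver_{p^n}$. So $\Phi(T_1)\cong T_1$. The space $\Hom(T_1\otimes T_1,\one)$ is one-dimensional, so we can rescale this isomorphism to preserve the cap. It then preserves the cup as well. By the Temperley--Lieb presentation, it extends to a monoidal isomorphism between $\Phi$ and the identity on the image of $\Tilt$.

This image is a full subcategory containing the projective objects. Using projective presentations, the isomorphism extends uniquely to a natural isomorphism on $\Ver_{p^n}$. The extension is monoidal, since this can be checked after precomposing with a surjection $P\otimes P'\to V\otimes V'$ from a product of projective covers.
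\end{proof}

The classification also gives information about algebras which are not simple.

\begin{cor}
Let $A$ be a nonzero algebra in $\Ver_{p^n}$. The quotient of $A$ by its largest nilpotent ideal is a product of algebras as in Theorem \ref{thm:wedderburn}. Moreover, there are simple $A$-modules $N_1,\dots,N_r$ such that the modules $L\otimes N_i$, for $L\in\Irr(\cC_n)$, list the simple $A$-modules without repetition.
\end{cor}

\begin{proof}
Combine Fact \ref{fact:CST} with Theorem \ref{thm:wedderburn}, and Lemma \ref{lem:free} with Theorem \ref{thm:Cn}.
\end{proof}

\section{Module categories over finite symmetric tensor categories}\label{sec:symmetric}

Let $\cE$ be a finite symmetric tensor category. The \emph{center} $Z(A)$ of an algebra $A\in\cE$ is the largest subobject $Z\subset A$ such that the multiplication and the opposite multiplication agree on $Z\otimes A$. It is a commutative subalgebra. A nonzero algebra is \emph{Azumaya} if the map $A\otimes A^{\mathrm{op}}\to A\otimes A^*$ given by left and right multiplication is an isomorphism. The functor used in the next proof is the usual tool for studying Azumaya algebras; see \cite{VZ,DN}.

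\begin{lem}\label{lem:azumaya}
An algebra $A\in\cE$ is Azumaya if and only if it is simple and $Z(A)=\one$.
\end{lem}

\begin{proof}
Let $A\neq0$, and consider the monoidal functor $\alpha:\cE\to{}_A\cE_A$ given by $V\mapsto V\otimes A$. It is the equivalence between $\cE$ and left $A\otimes A^*$-modules, followed by restriction along $A\otimes A^{\mathrm{op}}\to A\otimes A^*$. Restriction along an algebra map is an equivalence exactly when that map is an isomorphism. So $A$ is Azumaya if and only if $\alpha$ is an equivalence. We also have
\begin{equation}\label{eq:center}
\Hom_{A\text{-}A}(V\otimes A,A)\cong\Hom_\cE(V,Z(A)).
\end{equation}

If $\alpha$ is an equivalence, then $A=\alpha(\one)$ is a simple bimodule, and \eqref{eq:center} gives $Z(A)=\one$. Conversely, suppose that $A$ is simple with center $\one$. By Facts \ref{fact:CST} and \ref{fact:modules}(4), ${}_A\cE_A$ is a finite tensor category of the same Frobenius--Perron dimension as $\cE$. By \eqref{eq:center} and rigidity, $\alpha$ is fully faithful. So it is an equivalence by Fact \ref{fact:modules}(5).
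\end{proof}

Now let $\cC$ be a finite symmetric tensor category and $Z\in\cC$ a simple commutative algebra. Then $\cC_Z$ is again a finite symmetric tensor category (compare \cite{CEO}). Indeed, it is the full subcategory of the finite tensor category ${}_Z\cC_Z$ on which the two actions agree, and this subcategory is closed under subquotients, tensor products, and the duals $\uHom_Z(-,Z)$. For an algebra $A$ in $\cC_Z$, the ideals, the center, and the category of modules are the same whether computed in $\cC_Z$ or in $\cC$.

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
(1) Every indecomposable exact module category is $\cC_A$ for a simple algebra $A$. Let $Z=Z(A)$. A nilpotent ideal $I$ of $Z$ generates the nilpotent ideal $IA$ of $A$, so $I=0$. By Fact \ref{fact:CST}, $Z$ is a product of simple algebras. A nontrivial product decomposition of $Z$ would decompose $A$, so $Z$ is simple. By Lemma \ref{lem:azumaya}, $A$ is Azumaya in $\cC_Z$. Conversely, the same lemma shows that an Azumaya algebra in any $\cC_Z$ is a simple algebra in $\cC$ with center $Z$.

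It remains to compare the two notions of equivalence. Isomorphic pairs clearly give equivalent module categories. Conversely, a module equivalence $\cC_A\to\cC_{A'}$ has the form $-\otimes_AP$ for an invertible $A$-$A'$ bimodule $P$. By \eqref{eq:center} and invertibility, the functor
\[
V\mapsto\Hom_{A\text{-}A'}(V\otimes P,P)
\]
is represented by $Z(A)$ through its left action on $P$, and by $Z(A')$ through its right action. This gives an isomorphism $Z(A)\cong Z(A')$ under which the two actions agree. It is an isomorphism of algebras, because both products correspond to composition of endomorphisms of $P$. Identify the two centers and call them $Z$. Then $P$ is a bimodule in $\cC_Z$, so $-\otimes_AP$ is an equivalence of $\cC_Z$-module categories. Thus $A$ and $A'$ are Morita equivalent in $\cC_Z$.

(2) The algebras $\one$ and $\Cl$ have center $\one$, and we have just seen that the center is a Morita invariant of simple algebras. By Theorem \ref{thm:main}, every simple algebra in $\Ver_{p^n}$ therefore has center $\one$. So by Lemma \ref{lem:azumaya}, the Azumaya algebras in $\Ver_{p^n}$ are exactly the algebras in Theorem \ref{thm:wedderburn}, and the only commutative one is $\one$.

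The quotient of $F(Z)$ by a maximal ideal is simple and commutative, so we obtain an algebra map $F(Z)\to\one$. Define
\[
F_Z(N)=F(N)\otimes_{F(Z)}\one .
\]
This is a right exact symmetric monoidal functor $\cC_Z\to\Ver_{p^n}$, and $F_Z(V\otimes Z)\cong F(V)$. It commutes with duals, so it is exact. It is faithful because $\one$ embeds in $N\otimes N^*$ for every nonzero $N\in\cC_Z$. Hence $F_Z$ preserves and reflects isomorphisms, and $A$ is Azumaya if and only if $F_Z(A)$ is.
\end{proof}

\begin{remark}\label{rem:groups}
Tannakian reconstruction \cite[\S8]{Del90} identifies $\cC$ with the representations of a finite group scheme $G$ in $\Ver_{p^n}$ on which the fundamental group of $\Ver_{p^n}$ acts canonically. In the same way, $F_Z$ identifies $\cC_Z$ with representations of a subgroup scheme $H\subset G$. Theorem \ref{thm:symmetric}(2) then says that $A$ is an action of $H$ on a matrix algebra $W\otimes W^*$ or $W\otimes W^*\otimes\Cl$, that is, a projective representation. When $G$ is an ordinary finite group, this recovers the pairs $(H,\psi)$ of \cite{Ostrik}, with $\psi\in H^2(H,k^\times)$.
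\end{remark}

\end{document}
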